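\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Proposition}{\sc Proposition}
\newtheorem{Corollary}{\sc Corollary}
\newtheorem{Definition}{\sc Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{EXPLICIT QUASI-FREE RESOLUTIONS OF HILBERT MODULES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Douglas and Misra that a Hilbert
module over $\cA(\Omega)$ has a weak resolution by quasi-free modules if it
is in class (PS), is in class (SM), or is almost compactly supported. The
resolving module is written down directly: it is the sum of the constant
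functions and the subspace of relations that defines a module tensor
product. For the first two classes the resulting resolution is exact and
its maps are partial isometries. The same holds for compactly supported
modules.
\end{abstract}

\maketitle

\section{Introduction}

The model theory of Sz.-Nagy and Foias \cite{SF} presents a contraction of
class $C_{\cdot 0}$ as a quotient of one vector-valued Hardy space by
another. Douglas and Paulsen \cite{DP} read this as a resolution of a module
over the disk algebra and proposed to study commuting operators in the same
way. For row contractions there is a theory of resolutions by
Drury--Arveson modules (cf.\ \cite{Ar}, \cite{DFS}, \cite{Gr}). For an
arbitrary bounded domain, Douglas and Misra \cite{DM} introduced quasi-free
modules. Their principal result is that every module in the class (PS) has
a topologically exact resolution by such modules. They also proved this for
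the larger class (SM) and for almost compactly supported modules
\cite[Theorems 1--3]{DM}. The later accounts \cite{Ar}, \cite{Do},
\cite{DM2} refer back to that paper, and we know of no other proof.

In this note we derive the three theorems from one explicit construction,
Proposition~\ref{cover}. Sections 2 and 3 contain the definitions and
translate the hypotheses. Section 4 contains the construction and the
theorems. The last section, which is not needed for the proof, draws some
consequences.

\subsection{\sc Hilbert Modules}
Fix a bounded domain $\Omega\subset\C^m$. Let $\cA=\cA(\Omega)$ be the
uniform closure on $\Omega$ of the functions holomorphic near
$\overline\Omega$, and let $\cA_w$ be the ideal of functions vanishing at
$w\in\Omega$. A Hilbert module is a Hilbert space $\cM$ with a unital
action of $\cA$ such that $\|\varphi f\|\le C\|\varphi\|_\infty\|f\|$.
As in \cite{DM}, modules are countably generated, that is, separable.
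Submodules and spans are closed, and module maps are bounded.

The module tensor product $\cG\otimes_\cA\cM$ is the quotient of the
Hilbert space tensor product $\cG\otimes\cM$ by
$$
\cS=\overline{\rm span}\,\{\varphi g\otimes f-g\otimes\varphi f:\
\varphi\in\cA,\ g\in\cG,\ f\in\cM\}.
$$
Since $\cA$ is commutative, $\cS$ is invariant under the action on either
factor. If $\C_w$ denotes $\C$ with $\varphi$ acting as $\varphi(w)$, then
the fiber $\cM\otimes_\cA\C_w$ is the quotient of $\cM$ by the span of
$\cA_w\cM$. We write $[f]_w$ for the class of $f$ in it.

\subsection{\sc The Graph and the Bar Resolution}
Douglas and Misra choose generators $f_i$ for $\cM$ and $g_i$ for an
auxiliary quasi-free module, and form the closed submodule generated by
the vectors $f_i\oplus g_i$. They show that it is quasi-free provided it
is a graph, and verify this by a separate limiting argument for each of the
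three classes. Infinitely generated modules are handled by assembling
cyclic pieces. The class (PS) is treated through higher order
localization, and the iteration uses the passage of (PS) to submodules.
The maps obtained are only shown to have dense range.

We imitate instead the first step of the bar resolution \cite{CE}, whose
topological versions are developed in \cite{Ta} and \cite{EP}. In algebra,
the free module $\cA\otimes\cM$ is the direct sum of the constants
$1\otimes\cM$ and the linear span of the relations
$\varphi\otimes f-1\otimes\varphi f$. The condition defining (SM) says
exactly that this sum remains direct when the relations are closed up in
$\cG\otimes\cM$, for a suitable $\cG$. We declare the two summands
orthogonal, and the result is a quasi-free module mapping onto $\cM$.
There is no graph closure to identify and no distinction between finite
and infinite rank. Higher order localization is replaced by Taylor's
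formula.

Several ingredients are borrowed. The class (SM) and the inclusion
${\rm (PS)}\subset{\rm (SM)}$ come from \cite{DM}. Our module is related
to their graph, being the domain of the closure of
$\varphi\otimes f\mapsto\varphi f$. Embedding a space by
$f\mapsto1\otimes f$ in a function space modulo closed relations is a
device of Putinar \cite{Pu}. A triangular action on an orthogonal sum, as
in (\ref{action}) below, is the usual form of an extension of Hilbert
modules (cf.\ \cite{CC}).

\section{Quasi-Free Modules}

We use the definition in \cite{DM}. For $1\le k\le\infty$, let $\{e_i\}$
be the standard basis of the $k$-dimensional Hilbert space $\ell^2_k$.

\begin{Definition}
A Hilbert module $\cR$ with $k$ generators $f_1,f_2,\ldots$ is quasi-free
of rank $k$ relative to them if
\begin{enumerate}
\item[\rm (i)] for each $w\in\Omega$ the classes $[f_i]_w$ are linearly
independent and span the fiber;
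\item[\rm (ii)] the assignments $[f_i]_w\mapsto e_i$ define operators
$X_w$ whose norms are locally bounded on $\Omega$;
\item[\rm (iii)] only $f=0$ has $[f]_w=0$ for all $w\in\Omega$.
\end{enumerate}
\end{Definition}

By a {\em function module} we mean a Hilbert module of holomorphic
functions from $\Omega$ to a Hilbert space $\cE$, on which $\cA$ acts
pointwise and the evaluations are locally uniformly bounded. An example is
the Bergman module $B^2(\Omega)$, the closure of $\cA$ in $L^2(\Omega)$.
A submodule of a function module is a function module. If $\cG$ is a
scalar function module, then $\cG\otimes\cE$, with $\cA$ acting on the
first factor, is a direct sum of copies of $\cG$ and hence an $\cE$-valued
function module.

\begin{Lemma}\label{functions}
{\rm (a)} An $\cE$-valued function module generated by constant functions
$e_i$ which form an orthonormal basis of $\cE$ is quasi-free relative to
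them.

{\rm (b)} A quasi-free module of rank one with generator $g$ can be
identified with a scalar function module in such a way that $g=1$.
\end{Lemma}

\begin{proof}
(a) Evaluation at $w$ factors through the fiber with the same norm, and
sends $[e_i]_w$ to $e_i$. This gives (ii), (iii) and the independence in
(i). The $[e_i]_w$ span because $[\varphi e_i]_w=\varphi(w)[e_i]_w$.

(b) Send $f$ to the function $w\mapsto X_w[f]_w$. The fibers are
one-dimensional, so this map is one-to-one by (iii). It takes $\varphi g$
to $\varphi$ and the module action to the pointwise one. By (ii), every
function obtained is a locally uniform limit of functions in $\cA$, and
the evaluations are locally uniformly bounded.
\end{proof}

\section{Smooth Modules}

Consider a sequence of module maps
$$
0\longleftarrow\cM\stackrel{X_0}{\longleftarrow}\cR_1
\stackrel{X_1}{\longleftarrow}\cR_2\stackrel{X_2}{\longleftarrow}\cdots
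$$
in which each $\cR_i$ is quasi-free or zero. It is a {\em weak resolution}
if ${\rm ran}\,X_0$ is dense in $\cM$ and ${\rm ran}\,X_{i+1}$ is a dense
subspace of $\ker X_i$ for all $i\ge0$. It is a {\em strong resolution} if
it is exact and all the $X_i$ are partial isometries. The following are the
classes of modules resolved in \cite{DM}.

\begin{Definition}
Let $\cM$ be a Hilbert module.
\begin{enumerate}
\item[\rm (1)] $\cM$ is smooth, or in class {\rm (SM)}, if
$f\mapsto g\otimes_\cA f$ is one-to-one from $\cM$ to $\cG\otimes_\cA\cM$
for some rank one quasi-free module $\cG$ with generator $g$.
\item[\rm (2)] $\cM$ is in class {\rm (PS)} if it is spanned by generalized
eigenvectors. These are the vectors $h$ for which there are $w\in\Omega$
and $n\ge1$ with $(M_\varphi-\varphi(w))^{*n}h=0$ for all $\varphi\in\cA$,
where $M_\varphi f=\varphi f$.
\item[\rm (3)] A vector $f$ is compactly supported if there are a compact
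$K\subset\Omega$ and a constant $\beta$ with
$\|\varphi f\|\le\beta\|\varphi\|_K\|f\|$ for all $\varphi\in\cA$, where
$\|\varphi\|_K=\sup_K|\varphi|$. The module is almost compactly supported
if such vectors span it, and compactly supported if one pair $K,\beta$
serves for every $f$.
\end{enumerate}
\end{Definition}

By Lemma~\ref{functions}, the module $\cG$ in the definition of smoothness
may be taken to be a scalar function module containing $\cA$ densely, with
$g=1$. Smoothness then reads
\begin{equation}\label{smooth}
(1\otimes\cM)\cap\cS=\{0\}\qquad\mbox{in }\cG\otimes\cM .
\end{equation}
Moreover, $\cS$ is spanned by the vectors
$$
\delta(\varphi,f)=\varphi\otimes f-1\otimes\varphi f,
\qquad\varphi\in\cA,\ f\in\cM,
$$
because $\varphi\psi\otimes f-\psi\otimes\varphi f
=\delta(\varphi\psi,f)-\delta(\psi,\varphi f)$ for $\psi\in\cA$.

A generalized eigenvector sees only finitely many derivatives of
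$\varphi$. This fact is also used in \cite{DM}, in Proposition~4 and in the
proof of Theorem~1, where the details are left to the reader. We supply
them, since no assumption is made on $\Omega$.

\begin{Lemma}\label{taylor}
If $h$ is a generalized eigenvector, with $w$ and $n$ as above, then
\begin{equation}\label{jet}
\langle\varphi f,h\rangle=\sum_{|\alpha|<n}
\frac{\partial^\alpha\varphi(w)}{\alpha!}\,
\langle(z-w)^\alpha f,h\rangle,\qquad\varphi\in\cA,\ f\in\cM.
\end{equation}
\end{Lemma}

\begin{proof}
We have $h\perp\psi^n\cM$ for $\psi\in\cA_w$. By polarization,
$h\perp\psi_1\cdots\psi_n\cM$ for $\psi_1,\ldots,\psi_n\in\cA_w$. Both
sides of (\ref{jet}) are continuous in $\varphi$, so it suffices to write
the Taylor remainder as a finite sum of products $\psi_1\cdots\psi_n$, for
a dense set of $\varphi$. For polynomials this is obvious, which settles
the ball and the polydisk.

In general, let $\varphi$ be holomorphic on a domain
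$U\supset\overline\Omega$. We use three textbook facts
\cite[\S\S5.3, 5.4, 7.2]{Ho}. The domain $U$ is an open subset of a Stein
manifold $V$ to which all its holomorphic functions extend. There is a
holomorphic embedding $u=(u_1,\ldots,u_N)$ of $V$ in some $\C^N$. Finitely
many sections that generate every stalk of a coherent sheaf on $V$
generate its global sections over $\mathcal O(V)$. Normalize $u(w)=0$. The
monomials $u^\gamma$, $|\gamma|=n$, generate every stalk of the sheaf of
functions vanishing to order at least $n$ at $w$. So the remainder is
$\sum_{|\gamma|=n}c_\gamma u^\gamma$ with $c_\gamma\in\mathcal O(V)$, as
required.
\end{proof}

\begin{Proposition}\label{PS}
Modules in class {\rm (PS)} and function modules are smooth.
\end{Proposition}

\begin{proof}
In both cases $\cM$ is spanned by vectors $h$ satisfying (\ref{jet}) for
some $w$ and $n$. For (PS) this is Lemma~\ref{taylor}. For a function
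module, take $n=1$ and the vectors representing the functionals
$f\mapsto\langle f(w),e\rangle$, $e\in\cE$.

Let $\cG=B^2(\Omega)$. For such an $h$, the functional
$$
\Lambda(F)=\sum_{|\alpha|<n}\frac1{\alpha!}
\big\langle M_{(z-w)^\alpha}\,\partial^\alpha F(w),h\big\rangle_\cM
$$
is bounded on the function module $\cG\otimes\cM$ by the Cauchy estimates.
By (\ref{jet}), $\Lambda(\varphi\otimes f)=\langle\varphi f,h\rangle$, so
$\Lambda$ annihilates every $\delta(\varphi,f)$, and hence $\cS$. If
$1\otimes f\in\cS$, then $\langle f,h\rangle=\Lambda(1\otimes f)=0$ for all
these $h$, and $f=0$.
\end{proof}

\section{Construction of the Resolution}

\begin{Proposition}\label{cover}
For every non-zero smooth module $\cM$ there are a quasi-free function
module $\cR$ and a co-isometric module map $P$ of $\cR$ onto $\cM$.
\end{Proposition}

\begin{proof}
Inside the $\cM$-valued function module $\cG\otimes\cM$, set
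$$
\cR=(1\otimes\cM)+\cS,
$$
and for $f\in\cM$, $s\in\cS$ define
$$
\|1\otimes f+s\|_\cR^2=\|f\|_\cM^2+\|s\|^2_{\cG\otimes\cM},
\qquad P(1\otimes f+s)=f.
$$
The sum is direct by (\ref{smooth}). Thus $\cR$ is a copy of the Hilbert
space $\cM\oplus\cS$, and $P$ is a co-isometry. Pointwise multiplication
by $\varphi\in\cA$ is given by
\begin{equation}\label{action}
\varphi\cdot(1\otimes f+s)
=1\otimes\varphi f+\big(\delta(\varphi,f)+\varphi\cdot s\big).
\end{equation}
The term in parentheses lies in $\cS$, and
$\|\delta(\varphi,f)\|\le C\|\varphi\|_\infty\|f\|$. Hence $\cR$ is a
Hilbert module and $P$ is a module map. The inclusion of $\cR$ in
$\cG\otimes\cM$ is bounded, so $\cR$ is a function module.

Let $\{e_i\}$ be an orthonormal basis of $\cM$. The submodule of $\cR$
generated by the constants $1\otimes e_i$ contains $1\otimes\cM$. It
therefore contains every $\varphi\otimes f$, hence every
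$\delta(\varphi,f)$, and hence $\cS$, whose norm has not been changed. So
it is all of $\cR$, and $\cR$ is quasi-free by Lemma~\ref{functions}.
\end{proof}

For example, take $\cM=\cG=H^2(\D)$. Then $\cS$ consists of the functions
in $H^2(\D^2)$ that vanish on the diagonal, $\cR$ consists of those whose
restriction to the diagonal lies in $H^2(\D)$, and $P$ is the restriction.

Iteration gives our main result, which contains Theorems 1 and 2 of
\cite{DM}.

\begin{Theorem}\label{main}
A Hilbert module that belongs to {\rm (PS)} or to {\rm (SM)} has a strong
resolution, and in particular a weak one, by quasi-free modules.
\end{Theorem}

\begin{proof}
In either case $\cM_0=\cM$ is smooth, by Proposition~\ref{PS}. Given a
smooth $\cM_i$, let $P_i:\cR_{i+1}\to\cM_i$ be as in
Proposition~\ref{cover}, with $\cR_{i+1}=0$ if $\cM_i=0$. Then
$\cM_{i+1}=\ker P_i$ is a function module, so it is smooth and the process
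continues. Put $X_0=P_0$, and for $i\ge1$ let $X_i$ be $P_i$ followed by
the inclusion $\cM_i\subset\cR_i$. Each $X_i$ is a partial isometry with
range $\cM_i$ and kernel $\cM_{i+1}$.
\end{proof}

Since function modules are smooth, Theorem~\ref{main} applies to the
kernel of any module map defined on one. So a module map with dense range
from a quasi-free function module to $\cM$ always extends to a weak
resolution that is exact at every $\cR_i$. This gives the remaining two
assertions of \cite{DM}, namely the finiteness statement accompanying its
Theorem~1, and its Theorem~3.

\begin{Corollary}
If a module in {\rm (PS)} or {\rm (SM)} has $k<\infty$ generators, then it
has a weak resolution, exact at every $\cR_i$, in which $\cR_1$ has rank
at most $k$.
\end{Corollary}

\begin{proof}
Let $\{e_i\}$ be an orthonormal basis for the linear span $\cE$ of the
generators. With $\cR$ and $P$ as in Proposition~\ref{cover}, let $\cR_1$
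be the submodule of $\cR$ generated by the $1\otimes e_i$. Its elements
take values in $\cE$, so it is quasi-free of rank $\dim\cE$ by
Lemma~\ref{functions}. The range $P\cR_1$ contains every $\varphi e_i$ and
is therefore dense.
\end{proof}

\begin{Theorem}\label{acs}
An almost compactly supported module has a weak resolution by quasi-free
modules that is exact at every $\cR_i$.
\end{Theorem}

\begin{proof}
Choose compactly supported vectors $f_1,f_2,\ldots$ spanning $\cM$. The
Bergman norm dominates a multiple of $\|\cdot\|_K$ for each compact
$K\subset\Omega$. After rescaling the $f_i$, we may therefore assume that
$\|\varphi f_i\|\le2^{-i}\|\varphi\|_{B^2(\Omega)}$ for $\varphi\in\cA$.
By the Cauchy--Schwarz inequality,
$\sum\varphi_i\otimes e_i\mapsto\sum\varphi_if_i$ extends to a module map
from the quasi-free function module $B^2(\Omega)\otimes\ell^2$ to $\cM$.
Its range contains the $f_i$ and so is dense.
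\end{proof}

The module $\cR$ of Proposition~\ref{cover} is a space of functions
containing $\cA\otimes_{\rm alg}\cM$ densely. Hence it is also quasi-free
according to the description by completions in \cite[Proposition 1]{DM}.
If $\cM$ and $\cG$ are contractive, as modules are taken to be in
\cite{DM2}, then $\cR$ is contractive in the equivalent norm
$(\|F\|_{\cG\otimes\cM}^2+\|PF\|^2)^{1/2}$. Using this norm at each step
gives every contractive module in (PS) an exact resolution by contractive
quasi-free modules, although the maps need no longer be partial
isometries.

\section{Consequences of Exactness}

Section 4 of \cite{DM} asks which modules have exact or strong
resolutions. In particular, it leaves open whether a compactly supported
module is the image of a quasi-free one. Theorem~\ref{main} settles the
latter point when combined with an estimate of the kind used in Rota's
model \cite{Ro}.

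\begin{Corollary}
A compactly supported module is smooth, and so has a strong resolution.
\end{Corollary}

\begin{proof}
Let $K$ be as in the definition, and let $L\subset\Omega$ be a compact
neighborhood of $K$. Choose an orthonormal basis $\{\varphi_j\}\subset\cA$
of $\cG=B^2(\Omega)$. The sum $\sum|\varphi_j(w)|^2$ is the squared norm
of evaluation at $w$, so it is bounded on $L$. By the mean value
inequality,
$$
\sum\|\varphi_j\|_K^2\le C\int_L\sum|\varphi_j|^2<\infty .
$$
Hence $\mu(\sum\varphi_j\otimes f_j)=\sum\varphi_jf_j$ defines a bounded
map $\cG\otimes\cM\to\cM$. For $\varphi\in\cA$ we have
$\mu(\varphi\otimes f)=\varphi f$, since both sides are continuous in the
Bergman norm of $\varphi$. Thus $\mu$ annihilates $\cS$ while
$\mu(1\otimes f)=f$, which proves (\ref{smooth}).
\end{proof}

On the other hand, $X_0$ cannot always be made onto in Theorem~\ref{acs}.
Let $\Omega=\D$. On a quasi-free module, $M_z$ is power bounded, and by
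(iii) the eigenvectors of $M_z^*$ with eigenvalues in $\D$ span. So
$M_z^{*n}\to0$ strongly. If $X_0$ is onto, then $X_0^*$ is bounded below,
and the same convergence holds on $\cM$. (This is the argument of
\cite[Proposition 2]{DM}.) Now let $z$ act on $\cM=H^2(\D)$ as the
backward shift. Its eigenvectors are compactly supported and span, but
$M_z^*$ is an isometry.

Two side remarks in \cite{DM} should be corrected accordingly. The
backward shift shows that an almost compactly supported module need not be
of class $C_{\cdot0}$. By contrast, Theorem~\ref{main} and the proposition
just cited show that every smooth module is of that class. The quotient of
$H^2\oplus L^2$ offered as a counterexample after Definition~4 of \cite{DM}
is in fact not smooth. The map $f\mapsto1\otimes_\cA f$ annihilates the
non-zero cosets of the vectors $0\oplus k$, whereas only those $0\oplus k$
orthogonal to the submodule are tested there. Neither remark affects the
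theorems of \cite{DM}.

\end{document}
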